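\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation}{Notation}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\bth}{\boldsymbol{\theta}}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}

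\title{Prime points on quadric surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the local-global principle for prime zeros for a Zariski dense family of quadratic forms in four variables. For the corresponding surfaces this determines Sarnak's saturation number to within one.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The number of variables needed to solve a Diophantine equation in primes is usually far larger than the number needed to solve it in integers. The theorem of Cook and Magyar~\cite{CM} covers general systems in very many variables. For one quadratic equation, Hua~\cite{Hua} dealt with sums of five squares, while non-diagonal forms were treated by Liu~\cite{Liu} in ten variables and by Zhao~\cite{Zhao} in nine. Under further conditions on the coefficients, eight variables were reached by Green~\cite{Green} and Kowalska~\cite{Kow}, and seven in the recent preprint~\cite{seven}.

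A quadratic form in four variables has about $B^2$ zeros of size $B$, which is the square root of the number of points in the box. This case therefore lies on the square-root barrier of the circle method. Green and Peluse~\cite{GP} have just shown that every large $N\equiv 4 \bmod 24$ is a sum of four squares of primes, and they report a simultaneous proof by Ding, Li, Liu, Sun and Zhao. The argument in~\cite{GP} depends on the form being a sum of two binary forms in separate variables. Forms of square determinant are also accessible, because their zeros lie on rational lines, where the theorem of Green, Tao and Ziegler~\cite{GT1,GT2,GTZ} applies.

When primes are out of reach one asks for points with boundedly many prime factors. This is the saturation problem of Bourgain, Gamburd and Sarnak~\cite{BGS}; see also~\cite{LS,NS}. We use the projective formulation of Sofos and Wang~\cite{SW}, in which $\Omega$ counts prime factors with multiplicity and $\Omega(0)=\infty$.

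\begin{definition}[Saturation number]
For a variety $X\subset\P^n$ over $\Q$, let $r(X)$ be the smallest $r$ for which the points of $X(\Q)$ with coprime integer coordinates satisfying $\Omega(x_0\cdots x_n)\leq r$ are Zariski dense in $X$.
\end{definition}

Sofos and Wang proved that $r(X)$ is finite for every smooth $\Q$-unirational variety. For a quadric surface, parametrised by stereographic projection, their explicit bound~\cite[Th.~1.4]{SW} exceeds $10^{11}$. We shall obtain points with prime coordinates on a large family of quadric surfaces. The equations need not separate, and the surfaces need not contain a rational line.

\begin{theorem}\label{main}
Let $Q\in\Z[x_0,x_1,x_2,x_3]$ be a non-singular quadratic form whose principal $3\times 3$ minors are non-zero. Suppose that $Q$ has a non-trivial rational zero with at least two vanishing coordinates. Then the following are equivalent.
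\begin{itemize}
\item[(a)] The zeros $\x\in\Z^4$ of $Q$ with $|x_0|,\ldots,|x_3|$ all prime are Zariski dense in the affine cone $Q=0$.
\item[(b)] For every prime $p$ the form $Q$ has a zero in $(\Z_p^\times)^4$.
\end{itemize}
\end{theorem}

The hypothesis says that one of the six binary forms obtained by setting two variables to zero has square discriminant. Such forms are Zariski dense in the space of all quaternary forms. The theorem covers $\gg H^9$ forms of height at most $H$, whereas $O(H^6)$ are sums of two binary forms in separate variables.

In the affine formulation of~\cite{BGS}, statement (a) says that the saturation number of $x_0x_1x_2x_3$ on the cone is $4$, the least possible value. In the projective formulation one coordinate may stay bounded on a dense set, and we obtain the following result, which needs no local hypothesis.

\begin{corollary}\label{sat}
Let $Q$ be as in Theorem~\ref{main} and let $X\subset \P^3$ be the surface $Q=0$. Let $d_Q$ be the greatest common divisor of the values of $x_0x_1x_2x_3$ at the primitive zeros of $Q$. Then
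\[
3+\Omega(d_Q)\leq r(X)\leq 4+\Omega(d_Q).
\]
\end{corollary}

\subsection{Arbitrarily many linear forms}
Two of the coordinate planes in Theorem~\ref{main} share a rational point of $X$, and the other two share a line. This is all that the proof uses, and each of the two groups may contain any number of planes.

\begin{theorem}\label{many}
Let $X\subset\P^3$ be a smooth quadric surface, given by a form $Q$ over $\Q$. Let $\e\in\Q^4$ be a non-trivial zero of $Q$ and let $\ell\subset\P^3$ be a line defined over $\Q$. Let $L_1,\ldots,L_k$ be pairwise non-proportional linear forms with rational coefficients. Assume that
\begin{itemize}
\item[(I)] each plane $L_i=0$ meets $X$ in a smooth conic and contains $[\e]$ or $\ell$;
\item[(II)] for each prime $p$ there is a zero $\x\in\Z_p^4$ of $Q$ with $L_i(\x)\in\Z_p^\times$ for all $i$;
\item[(III)] there is $\mathbf t\in\R^4$ with $\mathbf t\cdot\nabla Q(\e)=0$ such that $L_i(\e+\epsilon\mathbf t)>0$ for all $i$ and all small $\epsilon>0$.
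\end{itemize}
Then the zeros $\x\in\Z^4$ of $Q$ for which $L_1(\x),\ldots,L_k(\x)$ are all prime are Zariski dense in the cone $Q=0$. At least $B^{2-o(1)}$ of them satisfy $|\x|\leq B$, as $B\to\infty$ along a suitable sequence.
\end{theorem}

Given (I), condition (III) can always be arranged by changing the signs of some of the $L_i$. Its purpose is to produce positive primes. For example, each of the equations
\begin{align*}
p_0p_1+p_1p_2+p_2p_0&=p_3(p_0+p_1+p_2),\\
p_0^2+p_1^2+p_2^2+p_0p_1&=p_3^2+p_1p_2+p_2p_3+p_3p_0
\end{align*}
has a Zariski dense set of solutions in positive primes. Condition (II) holds at $(1,1,1,1)$. For the first equation take $\e=(1,0,0,0)$ and $\mathbf t=(0,1,1,2)$, and for the second take $\e=(0,1,0,1)$ and $\mathbf t=(1,1,1,0)$. Neither surface contains a real line.

\subsection{The method and its limits}
If $X$ has no rational line, the $L_i$ become binary Hermitian forms $H_i(z,w)$ over a quadratic field. We let $w$ run over many elements of the same norm. For this we borrow from Green and Peluse~\cite{GP} the idea of forcing a norm to have unusually many prime factors; a related idea appears in the work of Sun~\cite{Sun}. Once the norm of $w$ is fixed, every form that does not vanish at $\e$ is a function of a translate $z+c_iw$.

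The set of available $w$ has no useful additive structure, so these functions cannot be removed by the usual differencing. Lemma~\ref{elim} removes any number of them for a completely arbitrary set of shifts. It is an iterated Cauchy--Schwarz argument in the tradition of Bergelson's PET induction~\cite{Berg} and of the reflection arguments of Conlon and Lee~\cite{CL}. The forms that survive are linear in $z$, and we control them by Gowers norms.

It remains to treat the planes through $\ell$, now subject to congruence conditions of large modulus. Here we insert a divisor weight attached to the pencil of planes. This creates a bilinear sum like the Type II sums of Green and Sawhney~\cite{GS}, with a short variable whose length we are free to choose.

We have not been able to treat every isotropic quaternary form. The family in Theorem~\ref{main} has density zero, and without the point $\e$ the surviving forms are quadratic in $z$. The method gives no asymptotic formula, and it does not apply to the cubic and quartic varieties discussed in~\cite{SW}.

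\begin{notation}
We write $\E$ for an average over a finite set, $[N]=\{1,\ldots,N\}$, and $\tau(n)$ for the number of positive divisors of $n\neq0$. The normalised Gowers norm of $f1_{[N]}$ is $\|f\|_{U^s[N]}$, as in~\cite{TT}. The von Mangoldt function is $\Lambda$, and
\[
\Lambda_R(n):=\prod_{p<R}\frac{p}{p-1}1_{p\nmid n},
\qquad
P_j:=\exp\big((\log\log N)^j\big).
\]
Thus $P_1=\log N$, and any fixed power of $P_j$ is $P_{j+1}^{o(1)}$ as $N\to\infty$. The letter $c$ denotes a positive constant that may change between occurrences. From \S\ref{s:many} onwards, all constants may depend on the data in Theorem~\ref{many}.
\end{notation}

\section{Preliminaries on sieves and Gowers norms}

We use the fundamental lemma of the sieve in the following form. It follows from~\cite[Lemma 6.3]{IK}, the $\lambda_d$ being the upper bound weights.

\begin{lemma}\label{sieve}
Let $g\geq2$, $R\geq 2$, and let $u$ be large in terms of $g$. Let $\mathcal S$ be a non-empty finite set. For each prime $p<R$ let $\mathcal S_p\subset\mathcal S$ and $0\leq\delta_p\leq\min\{g/p,1-1/g\}$. Put $\mathcal S_d=\bigcap_{p\mid d}\mathcal S_p$, and assume that
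\[
\Big|\frac{\#\mathcal S_d}{\#\mathcal S}-\prod_{p\mid d}\delta_p\Big|\leq\epsilon
\]
for every $d\leq R^u$ dividing $\prod_{p<R}p$. If $\sigma$ is the indicator function of $\mathcal S\setminus\bigcup_p\mathcal S_p$, then
\[
\E\,\sigma=(1+O_g(e^{-u}))\prod_{p<R}(1-\delta_p)+O(\epsilon R^u).
\]
Moreover there are $\lambda_d\in[-1,1]$, supported on the same $d$, with
\[
\E\Big|\sigma-\sum_d\lambda_d1_{\mathcal S_d}\Big|\ll_g e^{-u}+\epsilon R^u.
\]
\end{lemma}

In our applications $\mathcal S$ is the intersection of a lattice coset with a convex body, and $\mathcal S_p$ is defined by congruences. The hypothesis then follows by counting lattice points.

The information that we need about primes comes from the work of Leng~\cite{Leng}, which rests on the inverse theorem of Leng, Sah and Sawhney~\cite{LSS}.

\begin{lemma}\label{unif}
There is an unbounded set $\mathcal N$ of positive integers such that, for every $s\geq2$, there is $c>0$ with
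\[
\|\Lambda-\Lambda_{P_j}\|_{U^s[N]}\ll_s P_j^{-c}\qquad(N\in\mathcal N,\ 1\leq j\leq10).
\]
\end{lemma}

\begin{proof}
Put $R=R(N)=\exp((\log N)^{1/10})$. Following~\cite[Def.~2.1]{TT}, call a primitive real character of conductor $q<R$ exceptional for $N$ if its $L$-function has a real zero exceeding $1-c_0/\log R$. Here $c_0$ is a small absolute constant, and there is at most one such character. For the Siegel model $\Lambda_{\mathrm{Siegel}}$ defined there, one has
\[
\|\Lambda-\Lambda_{\mathrm{Siegel}}\|_{U^s[N]}\ll\exp(-(\log N)^c),
\qquad
\|\Lambda_{\mathrm{Siegel}}-\Lambda_R\|_{U^s[N]}\ll q^{-c}.
\]
The first bound is~\cite[Th.~6]{Leng}; see also~\cite[Prop.~4.6]{MTW}. The second is~\cite[Th.~2.5]{TT}, and its left side vanishes when there is no exceptional character.

Let $\mathcal N$ consist of those $N$ for which there is no exceptional character or $q\geq R/2$. A given character is exceptional for only finitely many $N$. Hence, if every large $N$ has an exceptional character, then arbitrarily large conductors $q$ occur. Such a character is also exceptional for the least $N$ with $R(N)>q$, and this $N$ lies in $\mathcal N$. So $\mathcal N$ is unbounded.

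It remains to compare $\Lambda_R$ with $\Lambda_{P_j}$. Expand $\|\Lambda_R-\Lambda_{P_j}\|_{U^s[N]}^{2^s}$ into averages over cubes, with signs that sum to zero. By Lemma~\ref{sieve} with $u=(\log N)^{1/2}$, each average is a product of local averages over $p<R$, up to an error $O(e^{-u})$. The local averages at $p<P_j$ are the same in every term. All of them are $1+O(p^{-2})$, since the forms $n+\omega\cdot h$, for $\omega\in\{0,1\}^s$, are pairwise independent modulo $p$. The signed sum is therefore $O(P_j^{-1})$.
\end{proof}

\begin{lemma}\label{linear}
Let $2\leq R\leq N$ and $X_1,X_2\leq RN$. Let $\psi_0,\ldots,\psi_t$ be non-zero binary linear forms whose coefficients lie in $d^{-1}\Z\cap[-R,R]$, with $\psi_0$ proportional to none of the others. Let $f_0,\ldots,f_t:\Q\to[-1,1]$, with $f_0$ supported on $[N]$. Then for $s\geq t+2$,
\[
\sum_{|n_1|\leq X_1,\ |n_2|\leq X_2}\ \prod_{j=0}^tf_j(\psi_j(n_1,n_2))\ll_{d,t}R^4N^2(\log N)^2\|f_0\|_{U^s[N]}.
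\]
\end{lemma}

\begin{proof}
Clear denominators and work modulo a prime $P\asymp_d R^2N$, so large that there is no wraparound and $\psi_0$ stays non-proportional to the other forms. The indicator function of the box has a Fourier expansion of $\ell^1$-norm $O((\log N)^2)$. Each character is a function of one linear form. If that form is a multiple of $\psi_0$, we absorb the character into $f_0$, which does not change its $U^s$-norm. Otherwise we regard it as one more factor. The generalised von Neumann inequality, that is, one application of Cauchy--Schwarz for each of the other factors, bounds the average over $(\Z/P\Z)^2$ by $\|f_0\|_{U^s(\Z/P\Z)}\leq\|f_0\|_{U^s[N]}$.
\end{proof}

We recall the box inequality of Gowers; see~\cite[App.~B]{GT1}. Let $n\geq 1$ and let $F,G_1,\ldots,G_n:\Theta^n\to[-1,1]$, where $G_j$ does not depend on the $j$th variable. Then
\begin{equation}\label{box}
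\Big|\E_{\bth\in\Theta^n}F(\bth)\prod_{j=1}^nG_j(\bth)\Big|^{2^n}
\leq\E_{\bth^0,\bth^1\in\Theta^n}\prod_{\omega\in\{0,1\}^n}F(\theta_1^{\omega_1},\ldots,\theta_n^{\omega_n}).
\end{equation}
In particular the right side is non-negative. The next lemma is our main combinatorial tool. It makes no assumption on the set $\Theta$.

\begin{lemma}[Removing translates]\label{elim}
Let $t\geq1$ and $n=2^t$. There is a non-empty set $\mathcal R$ of maps $\rho:[n]\to\{0,\ldots,t\}$, each vanishing at exactly one index $j(\rho)$, with the following property.

Let $Z$ be a non-empty finite subset of an abelian group $G$, and let $\Theta$ be a non-empty finite set. Let $a_0,\ldots,a_t:\Theta\to G$ satisfy $a_0=0$ and $\#((Z+a_r(\theta))\setminus Z)\leq\epsilon\#Z$ for all $r$ and $\theta$. Put $a_\rho(\bth)=\sum_ja_{\rho(j)}(\theta_j)$. Then for all $F:G\times\Theta\to[-1,1]$ and $g_1,\ldots,g_t:G\to[-1,1]$,
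\[
\Big|\E_{z\in Z}\E_{\theta\in\Theta}F(z,\theta)\prod_{r=1}^tg_r(z+a_r(\theta))\Big|^{\#\mathcal R}
\leq\E_{z\in Z}\E_{\bth\in\Theta^n}\prod_{\rho\in\mathcal R}F(z+a_\rho(\bth),\theta_{j(\rho)})+O_t(\epsilon).
\]
\end{lemma}

\begin{proof}
We define sets $\mathcal R_r$ of maps $[2^r]\to\{0,\ldots,r\}$ recursively. Let $\mathcal R_0$ consist of the zero map. For $r\geq1$ put $l=2^{r-1}$ and identify $[2^r]$ with $[l]\times\{0,1\}$. To $\rho\in\mathcal R_{r-1}$ and $\omega\in\{0,1\}^l$ attach the map $\rho_\omega$ given by
\[
\rho_\omega(j,\omega_j)=\rho(j),\qquad\rho_\omega(j,1-\omega_j)=r.
\]
It vanishes exactly once, and it determines both $\omega$ and $\rho$. Let $\mathcal R_r$ be the set of these maps, so that $\#\mathcal R_r=2^l\#\mathcal R_{r-1}$. Put
\[
F_r(z,\theta)=F(z,\theta)\prod_{r'>r}g_{r'}(z+a_{r'}(\theta)),
\qquad
\mathcal E_r=\E_{z\in Z}\E_{\bth\in\Theta^{2^r}}\prod_{\rho\in\mathcal R_r}F_r(z+a_\rho(\bth),\theta_{j(\rho)}).
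\]
The lemma follows, with $\mathcal R=\mathcal R_t$, once we show that $|\mathcal E_{r-1}|^{2^l}\leq\mathcal E_r+O_t(\epsilon)$.

In $\mathcal E_{r-1}$ replace $z$ by $z-\sum_ja_r(\theta_j)$, at a cost $O_t(\epsilon)$. The copy of $g_r$ attached to $\rho$ is now evaluated at
\[
z+\sum_{j\neq j(\rho)}(a_{\rho(j)}-a_r)(\theta_j),
\]
which does not involve $\theta_{j(\rho)}$. We apply~\eqref{box} for each $z$, followed by Jensen's inequality, and obtain
\[
|\mathcal E_{r-1}|^{2^l}\leq\E_z\E_{\bth^0,\bth^1}\prod_{\rho,\omega}
F_r\Big(z+\sum_j(a_{\rho(j)}-a_r)(\theta_j^{\omega_j}),\ \theta_{j(\rho)}^{\omega_{j(\rho)}}\Big)+O_t(\epsilon).
\]
Replacing $z$ by $z+\sum_j(a_r(\theta_j^0)+a_r(\theta_j^1))$ turns this average into $\mathcal E_r+O_t(\epsilon)$.
\end{proof}

\section{The proof of Theorem~\ref{many}}\label{s:many}

Splitting off a hyperbolic plane containing $\e$, we find a quadratic \'etale algebra $K$ over $\Q$ and a linear isomorphism $\Phi:\Q\oplus K\oplus\Q\to\Q^4$ such that $\Phi(1,0,0)=\e$ and $Q(\Phi(a,y,b))$ is a constant multiple of $ab-\Nm y$. The cone $Q=0$ with its vertex removed is smooth and rational, so it satisfies weak approximation.

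\subsection{The split case}
Suppose that $K=\Q\times\Q$. Identify $\Q^4$ with the $2\times2$ matrices in such a way that the zeros of $Q$ are the products $\mathbf s\mathbf u^{\mathsf T}$. Then $L_i(\mathbf s\mathbf u^{\mathsf T})=\mathbf s^{\mathsf T}M_i\mathbf u$, where the matrices $M_i$ are pairwise non-proportional and, by (I), invertible. Let $S$ be a finite set of primes containing all $p\leq k$, outside which the identification and the $M_i$ are integral and invertible.

By (III) there is a real zero at which every $L_i$ is positive. By (II) and weak approximation there is therefore a rational zero $\mathbf s\mathbf u_0^{\mathsf T}$, integral at the primes in $S$, at which the $L_i$ are positive and are units at the primes in $S$. Infinitely many points $[\mathbf s]\in\P^1(\Q)$ occur in this way. For all but finitely many of them the vectors $M_i^{\mathsf T}\mathbf s$ are pairwise non-proportional. Scaling by positive rationals that are units at $S$, we may take $\mathbf s$ and $\mathbf u_0$ to be integral and primitive outside $S$.

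Put $\mathbf u=\mathbf u_0+M\mathbf n$, where $M$ is a high power of $\prod_{p\in S}p$ and $\mathbf n\in\Z^2$. The resulting zeros are integral, and the $L_i$ become integral affine-linear forms in $\mathbf n$. Their linear parts are pairwise non-proportional and are positive on a common open cone, and their product has no fixed prime divisor. For such a system the theorem of Green, Tao and Ziegler~\cite{GT1,GT2,GTZ} gives $\gg B^2(\log B)^{-k}$ vectors $|\mathbf n|\leq B$ at which all the forms are prime. These give a dense subset of the plane attached to $\mathbf s$. Letting $\mathbf s$ vary proves the theorem in this case.

\subsection{Hermitian forms}
From now on $K$ is a field, with ring of integers $\OO$ and discriminant $d_K$. For $x\in K$ let $|x|$ be the larger of the absolute values of its two conjugates. Every rational zero of $Q$ is a rational multiple of
\[
\phi(v):=\Phi(\Nm z,\,z\bar w,\,\Nm w)
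\]
for some $v=(z,w)\in\OO^2$. We obtain pairwise non-proportional Hermitian forms
\[
H_i(v):=L_i(\phi(v))=A_i\Nm z+\Tr(B_iz\bar w)+C_i\Nm w\qquad(A_i,C_i\in\Q,\ B_i\in K).
\]
The conics in (I) are smooth, which means that $A_iC_i\neq\Nm B_i$. Put
\[
I=\{i:A_i=0\},\qquad J=\{i:A_i\neq0\}.
\]
By (III) we have $A_i>0$ for $i\in J$, and there is $w_\infty\in K^\times$ with $\Tr(B_i\bar w_\infty)>0$ for $i\in I$. For $i\in J$, completing the square gives
\begin{equation}\label{square}
H_i(z,w)=A_i\Nm\big(z+(\bar B_i/A_i)w\big)+(C_i-\Nm B_i/A_i)\Nm w.
\end{equation}

The linear forms vanishing on $\ell$ give a two-dimensional space of Hermitian forms, which contains $H_i$ for each $i\in J$. Since the quadratic form $AC-\Nm B$ has Witt index one, this space contains a non-degenerate form $\langle v,v\rangle$. It therefore consists of the forms $\langle v,\gamma v\rangle$ with $\gamma\in E:=\Q+\Q T$, where $T$ is a non-scalar self-adjoint operator on $K^2$. The trace and determinant of $T$ are rational, so we may assume that $T$ has entries in $\OO$ and that $T^2=\Delta\in\Z$. We allow $\Delta$ to be a square or zero.

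Let $\mathcal T=\OO+\OO T$, and choose $u_0\in K^2$ such that $u_0,Tu_0$ is a basis and $\OO^2\subset\mathcal Tu_0$. The adjoint of $\mu=x+yT$ is $\mu^*=\bar x+\bar yT$, and
\begin{equation}\label{mustar}
\mu^*\mu=\nu_1+\nu_2T,\qquad\nu_1=\Nm x+\Delta\Nm y,\qquad\nu_2=\Tr(x\bar y).
\end{equation}
Taking determinants gives $\Nm\det\mu=\nu_1^2-\Delta\nu_2^2$. For $i\in J$ write $H_i(v)=\langle v,\gamma_iv\rangle$, and define $\psi_i:E\to\Q$ by $\psi_i(\nu)=\langle u_0,\gamma_i\nu u_0\rangle$. Then
\begin{equation}\label{pencil}
H_i(\mu u_0)=\psi_i(\mu^*\mu).
\end{equation}
In particular the linear forms $\psi_i$ are pairwise non-proportional. The pairing $(\nu,\nu')\mapsto\psi_i(\nu\nu')$ on $E$ is non-degenerate, since its Gram matrix is that of $H_i$ in the basis $u_0,Tu_0$.

Choose a finite set $S$ of primes containing all $p\leq4k$ and all prime factors of $d_K$ and of $[\mathcal Tu_0:\OO^2]$. Enlarge it so that, outside $S$, the coefficients of $\phi$, $H_i$ and $\psi_i$ are integral, while $A_i$ for $i\in J$, $\Nm B_i$ for $i\in I$, and the determinants of the above pairings are units.

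By (II) and weak approximation there is a zero $\lambda\phi(v_0)$, with $\lambda\in\Q^\times$ and $v_0=(z_0,w_0)\in\OO^2$, which is integral at $S$ and at which the $L_i$ are units at $S$. These properties persist if we remove from $\lambda$ its sign and its prime factors outside $S$. We then replace $\Phi$ and $\e$ by $\lambda\Phi$ and $\lambda\e$, which affects none of the earlier conditions. If $M$ is a sufficiently high power of $\prod_{p\in S}p$, then
\begin{equation}\label{local}
v\equiv v_0\bmod M\quad\Longrightarrow\quad\phi(v)\in\Z^4,\ H_i(v)\in\Z\ \text{and}\ \gcd(H_i(v),M)=1\ \text{for all }i.
\end{equation}
We may also assume that $M\mathcal Tu_0\subset\OO^2$, that $MB_i\in\OO$ for all $i$, and that $M\bar B_i/A_i\in\OO$ for $i\in J$.

\subsection{The main average}
Let $\eta>0$ be a small constant and let $N$ be large.

\begin{lemma}\label{theta}
There are a square-free integer $m$ coprime to $M$, with $|m|\leq P_3$, and a set $\Theta\subset\OO$ with $\#\Theta\geq P_2^{1/2}$, such that all $\theta,\theta'\in\Theta$ satisfy
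\[
\Nm\theta=m,\qquad|\theta|\asymp|m|^{1/2},\qquad\theta\equiv\theta'\bmod M^2,\qquad|\theta/\theta'-1|\leq\eta.
\]
\end{lemma}

\begin{proof}
Let $r=\lfloor(\log\log N)^2\rfloor$, and take the first $r$ primes outside $S$ that split into principal ideals in $K$. By Chebotarev's theorem they are $O(r^2)$, so their product $m_0$ is at most $P_3$. There are $2^r$ principal ideals of norm $m_0$, and each has a generator whose conjugates both have size $\asymp m_0^{1/2}$. Sort these generators by the sign of the norm, the residue class modulo $M^2$ and the approximate position of $\theta/m_0^{1/2}$. There are $O(1)$ classes, and we take the largest.
\end{proof}

Fix $\theta_*\in\Theta$. Put $Y=\eta N^{1/2}$ and $Y'=Y/(P_5|m|^{1/2})$, and define
\begin{align*}
Z&=\{z\in\OO:\ z\equiv z_0\bmod M,\ |z-Y|\leq\eta Y\},\\
\Xi&=\{\xi\in\OO:\ \theta_*\xi\equiv w_0\bmod M,\ |\theta_*\xi-w_\infty Y/P_5|\leq\eta Y/P_5\},\\
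\V_\theta&=\{(z,\theta\xi):\ z\in Z,\ \xi\in\Xi\}\qquad(\theta\in\Theta).
\end{align*}
On $\V_\theta$ we have $H_i=Y^2(A_i+O(\eta))$ for $i\in J$, and $H_i=Y^2P_5^{-1}(\Tr(B_i\bar w_\infty)+O(\eta))$ for $i\in I$. In view of~\eqref{local} we can fix $\eta$ so small that every $H_i$ maps $\V_\theta$ into $[N]$. We also have
\[
\#Z\asymp Y^2,\qquad\#\Xi\asymp Y'^2,\qquad|\xi|\asymp Y'\quad(\xi\in\Xi),\qquad\#\V_\theta\geq N^2P_5^{-3}.
\]
For functions $f_1,\ldots,f_k$ put
\[
\Sigma(f_1,\ldots,f_k):=\E_{\theta\in\Theta}\,\E_{v\in\V_\theta}\prod_{i=1}^kf_i(H_i(v)).
\]
Functions on $[N]$ are extended by zero to $\Q$. We fix $s$ sufficiently large in terms of $k$ and write $\|f\|$ for $\|f\|_{U^s[N]}$. The next two propositions deal with the planes through $[\e]$ and the planes through $\ell$ respectively.

\begin{proposition}\label{point}
For $f_1,\ldots,f_k:[N]\to[-1,1]$ and $i_0\in I$ we have
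\[
\Sigma(f_1,\ldots,f_k)\ll\big(P_2^{-1}+P_5^{O(1)}\|f_{i_0}\|\big)^c.
\]
\end{proposition}

\begin{proposition}\label{line}
For every large $N\in\mathcal N$ and every $\theta\in\Theta$ we have
\[
\E_{v\in\V_\theta}\prod_{i\in I}\Lambda_{P_6}(H_i(v))\prod_{i\in J}\Lambda(H_i(v))\geq P_1^{-O(1)}.
\]
\end{proposition}

These are proved in \S\ref{s:point} and \S\ref{s:line}. We now use them to finish the proof of Theorem~\ref{many}.

Let $N\in\mathcal N$ be large. On $[N]$ both $\Lambda$ and $\Lambda_{P_6}$ take values in $[0,P_1]$. In $\Sigma(\Lambda,\ldots,\Lambda)$ we replace $\Lambda$ by $\Lambda_{P_6}$ at the indices $i\in I$, one at a time. By Proposition~\ref{point} and Lemma~\ref{unif} the total error is $O(P_1^kP_2^{-c})$, which is smaller than any fixed negative power of $P_1$. Proposition~\ref{line} therefore gives $\Sigma(\Lambda,\ldots,\Lambda)\geq P_1^{-O(1)}$. Hence there are at least $N^{2-o(1)}$ vectors $v\equiv v_0\bmod M$ with $|v|\leq2Y$ at which every $H_i(v)$ is a prime power.

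Diagonalising $H_i$ and using the divisor bound, we see that it takes any given value at most $N^{1+o(1)}$ times in this range. Proper prime powers thus account for at most $N^{3/2+o(1)}$ vectors, and we discard these. The remaining vectors give integral zeros $\phi(v)$ of size $O(N)$ at which all the $L_i$ are prime. Each zero arises $N^{o(1)}$ times, which proves the lower bound in the theorem.

Finally, let $G$ be a polynomial that does not vanish identically on the cone. Then $G\circ\phi$ is a non-zero polynomial in the four coordinates of $v$, so it has $O_G(N^{3/2})$ zeros with $|v|\leq2Y$. It cannot vanish at all of our vectors, and Zariski density follows. \qed

\section{The proof of Proposition~\ref{point}}\label{s:point}

\subsection{Removing the forms with $i\in J$}
Let $\kappa_1,\ldots,\kappa_t$ be the distinct values of $\bar B_i/A_i$ for $i\in J$. If $J$ is empty, take $t=1$ and $\kappa_1=0$. Fix $\xi\in\Xi$ and put
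\[
a_r(\theta)=\kappa_r(\theta-\theta_*)\xi\qquad(1\leq r\leq t).
\]
These elements lie in $M\OO$ and have size $O(Y/P_5)$. The norm of $\theta\xi$ does not depend on $\theta$, so~\eqref{square} shows that
\[
\prod_{i\in J}f_i(H_i(z,\theta\xi))=\prod_{r=1}^tg_r(z+a_r(\theta))
\]
for functions $g_r:\OO\to[-1,1]$ that depend on $\xi$. We apply Lemma~\ref{elim} with $\epsilon\ll P_5^{-1}$ and $F(z,\theta)=\prod_{i\in I}f_i(H_i(z,\theta\xi))$, and we average over $\xi$ by Jensen's inequality. This gives
\begin{equation}\label{afterelim}
|\Sigma(f_1,\ldots,f_k)|^{\#\mathcal R}\leq\E_{\bth\in\Theta^n}\,\mathcal M(\bth)+O(P_5^{-1}),
\end{equation}
where
\[
\mathcal M(\bth)=\E_{\xi\in\Xi}\E_{z\in Z}\prod_{i\in I}\prod_{\rho\in\mathcal R}f_i\big(\Tr(\beta_{i,\rho}z\bar\xi)+e_{i,\rho}\Nm\xi\big)
\]
and
\[
\beta_{i,\rho}=B_i\bar\theta_{j(\rho)},\qquad
e_{i,\rho}=\Tr(\beta_{i,\rho}\lambda_\rho)+C_im,\qquad
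\lambda_\rho=\sum_{j\neq j(\rho)}\kappa_{\rho(j)}(\theta_j-\theta_*).
\]
The numbers $\beta_{i,\rho}\neq0$ and $e_{i,\rho}$ have bounded denominators and size $O(P_3)$.

Fix $\rho_0\in\mathcal R$ and put $j_0=j(\rho_0)$. Call $\bth$ \emph{degenerate} if
\[
(\beta_{i,\rho},e_{i,\rho})=q\,(\beta_{i_0,\rho_0},e_{i_0,\rho_0})
\]
for some $q\in\Q$ and some $(i,\rho)\neq(i_0,\rho_0)$. We claim that such a relation confines one coordinate of $\bth$ to an affine line in $K$, once the other coordinates are fixed.

If $j(\rho)\neq j_0$, the first components put $\theta_{j(\rho)}$ on a line through the origin. If $j(\rho)=j_0$, then $q=B_i/B_{i_0}$ and
\[
\Tr\big(B_i\bar\theta_{j_0}(\lambda_\rho-\lambda_{\rho_0})\big)=(qC_{i_0}-C_i)m.
\]
In this case $\rho=\rho_0$ would give $H_i=qH_{i_0}$ with $i\neq i_0$, which is impossible. So $\rho(j)\neq\rho_0(j)$ for some $j\neq j_0$. Both values are non-zero, and $\theta_j$ occurs in $\lambda_\rho-\lambda_{\rho_0}$ with the coefficient $\kappa_{\rho(j)}-\kappa_{\rho_0(j)}\neq0$. This proves the claim.

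A line meets the conic $\Nm\theta=m$ in at most two points. Degenerate vectors therefore contribute $O(1/\#\Theta)=O(P_2^{-1/2})$ to~\eqref{afterelim}. For the rest of this section $\bth$ is fixed and non-degenerate.

\subsection{Reduction to two variables}
Write $\iota$ for a pair $(i,\rho)$, put $f_\iota=f_i$, and let $\iota_0=(i_0,\rho_0)$. Let $\beta$ generate $\OO\cap\Q\beta_{\iota_0}$. Let $\mathcal I$ be the set of $\iota$ with $\beta_\iota\in\Q\beta$, and for these write $\beta_\iota=q_\iota\beta$. The $q_\iota$ are non-zero, have bounded denominators, and are $O(P_3)$.

For each $\iota\notin\mathcal I$ the element $\zeta=M^2\sqrt{d_K}\,\bar\beta_\iota$ of $M\OO$ satisfies $\Tr(\beta_\iota\zeta)=0$ and $\Tr(\beta\zeta)\neq0$. List these elements, followed by $M\bar\beta$, as $\zeta_1,\ldots,\zeta_r$. Then $r\geq1$, and the integers $b_l=\Tr(\beta\zeta_l)$ are all non-zero.

In $\mathcal M(\bth)$ replace $z$ by $z+\xi\sum_lh_l\zeta_l$, and average over integers $1\leq h_l\leq P_4$. The error is $O(P_4^2/P_5)$. Each factor with $\iota\notin\mathcal I$ is independent of one of the $h_l$. Hence~\eqref{box} and Jensen's inequality give
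\begin{equation}\label{Psi}
|\mathcal M(\bth)|^{2^r}\ll\E_{\xi\in\Xi}\E_{z\in Z}\,\Psi\big(\Tr(\beta z\bar\xi),\Nm\xi\big)+P_4^{-1},
\end{equation}
where
\[
\Psi(n_1,n_2)=\E_{\mathbf h^0,\mathbf h^1}\prod_{\omega\in\{0,1\}^r}\prod_{\iota\in\mathcal I}
f_\iota\Big(q_\iota n_1+\Big(e_\iota+q_\iota\sum_{l=1}^rb_lh_l^{\omega_l}\Big)n_2\Big).
\]
By~\eqref{box} we have $0\leq\Psi\leq1$ on all of $\Z^2$. This positivity will let us treat $n_1$ and $n_2$ as free variables.

The arguments of $\Psi$ in~\eqref{Psi} lie in a box $|n_1|\leq X_1$, $|n_2|\leq X_2$, with $X_1\asymp P_3YY'$ and $X_2\asymp Y'^2$. We discard those $\xi$ that are divisible by a rational integer exceeding $P_3$. They form a proportion $O(P_3^{-1})$ of $\Xi$.

For any remaining $\xi$, the solutions $z\in\OO$ of $\Tr(\beta z\bar\xi)=0$ are the integer multiples of $g^{-1}\sqrt{d_K}\,\bar\beta\xi$, where $g$ is the largest rational integer dividing $\sqrt{d_K}\,\bar\beta\xi$. Since $g$ divides $d_K\Nm(\beta)\xi$, we have $g\leq P_3^{O(1)}$. Also $|\bar\beta\xi|\geq|\xi|/|\beta|$. Thus each value $n_1$ arises from at most $P_3^{O(1)}Y/Y'$ elements $z\in Z$. Each value $n_2$ is non-zero and arises from $O(\tau(n_2)\log N)$ elements $\xi$.

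Let $R(n_1,n_2)$ be the number of remaining pairs $(z,\xi)$ that give $(n_1,n_2)$. By the mean square bound for $\tau$,
\[
\sum_{n_1,n_2}R(n_1,n_2)^2\ll P_3^{O(1)}X_1X_2(Y/Y')^2.
\]
Since $X_1X_2Y/Y'\ll P_3\,\#Z\,\#\Xi$ and $\Psi^2\leq\Psi$, the Cauchy--Schwarz inequality turns~\eqref{Psi} into
\begin{equation}\label{free}
|\mathcal M(\bth)|^{2^r}\ll P_3^{-1}+P_3^{O(1)}\big(\E_{|n_1|\leq X_1,\,|n_2|\leq X_2}\Psi(n_1,n_2)\big)^{1/2}.
\end{equation}

\subsection{Conclusion}
The linear form attached to $(\iota,\omega)$ in the definition of $\Psi$ has slope
\[
e_\iota/q_\iota+\sum_lb_lh_l^{\omega_l}.
\]
We compare this with the slope attached to $(\iota_0,0)$. If $\omega=0$ and $\iota\neq\iota_0$, the slopes differ because $\bth$ is non-degenerate. If $\omega_l=1$ for some $l$, equality determines $h_l^1$ in terms of the other variables. Thus, outside a proportion $O(P_4^{-1})$ of the pairs $(\mathbf h^0,\mathbf h^1)$, the form attached to $(\iota_0,0)$ is proportional to no other. Lemma~\ref{linear} applies with $R=P_5$, and $X_1X_2\geq N^2P_5^{-O(1)}$. Hence
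\[
\E_{|n_1|\leq X_1,\,|n_2|\leq X_2}\Psi(n_1,n_2)\ll P_4^{-1}+P_5^{O(1)}\|f_{i_0}\|.
\]
Since $P_3^{O(1)}P_4^{-1/2}\ll P_3^{-1}$, the proposition follows from~\eqref{free} and~\eqref{afterelim}. \qed

\section{The proof of Proposition~\ref{line}}\label{s:line}

Throughout this section $U=P_9$, and $\theta\in\Theta$ is fixed. For $\mu=x+yT$ we put $|\mu|=\max\{|x|,|y|\}$ and $n(\mu)=|\Nm\det\mu|$. We shall count vectors $v$ that have a divisor of size about $U$ in the ring $\mathcal T$.

\subsection{A divisor weight}
\begin{lemma}\label{setA}
There is a set $\mathcal A\subset\mathcal T$, with $\#\mathcal A\geq U^4/P_1$, whose elements $\alpha$ have the following properties.
\begin{enumerate}
\item We have $|\alpha|\ll U$, $|\alpha^{-1}|\ll U^{-1}$ and $n(\alpha)\asymp U^4$.
\item Every prime factor of $n(\alpha)$ is at least $U^c$.
\item The two coordinates of $\alpha^*\alpha$ in~\eqref{mustar} are coprime.
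\end{enumerate}
\end{lemma}

\begin{proof}
Property (1) holds when $|\alpha-U|$ is at most a small constant times $U$. The quartic polynomial $\Nm\det\alpha$ takes the value $1$ at $\alpha=1$, so it has no fixed prime divisor. We apply Lemma~\ref{sieve} with $u$ a large constant and $R=U^c$, where $c$ is small in terms of $u$. This gives $\gg U^4(\log U)^{-O(1)}$ elements satisfying (1) and (2).

A common prime factor of the two coordinates of $\alpha^*\alpha$ divides $n(\alpha)$, so it is at least $U^c$. The polynomials $\nu_1,\nu_2$ in~\eqref{mustar} are coprime, because $\nu_2$ is irreducible and does not divide $\nu_1$. The geometric sieve~\cite[Th.~3.3]{Bh} states that two coprime polynomials in four variables have a common prime factor $p\geq R$ at $O(U^4/R+U^3)$ integer points of size $O(U)$. Thus only $O(U^{4-c})$ of our elements fail (3).
\end{proof}

For $v\in\OO^2$ define
\[
\varpi(v):=\#\{\alpha\in\mathcal A:\ v\in\alpha\OO^2\}.
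\]
The lattice $\alpha\OO^2$ has index $n(\alpha)$ in $\OO^2$, and $n(\alpha)$ is coprime to $Mm$. As $M\mathcal Tu_0\subset\OO^2$, a vector $v\in\OO^2$ lies in $\alpha\OO^2$ if and only if it lies in $\alpha\mathcal Tu_0$.

\begin{lemma}\label{weight}
We can write $\varpi=\varpi_1+\varpi_2$ with $\varpi_1,\varpi_2\geq0$, where
\[
\max_{|v|\leq2Y}\varpi_1(v)\leq P_1^{O(1)},\qquad\sum_{|v|\leq2Y}\varpi_2(v)\ll N^2U^{-c}.
\]
\end{lemma}

\begin{proof}
Let $D(u)=\det(u,Tu)$. This is a non-zero binary quadratic form over $\OO$, and $D(\alpha u)=\det(\alpha)D(u)$. Let $\varpi_1(v)$ count those $\alpha$ for which $v=\alpha u$ with $u\in\OO^2$ and $D(u)$ coprime to $\det\alpha$. For such $\alpha$ we have $D(v)\neq0$ and $\OO u+\OO Tu+\det(\alpha)\OO^2=\OO^2$. Since $\det(\alpha)\OO^2\subset\alpha\OO^2$, it follows that
\[
\alpha\OO^2=\OO v+\OO Tv+\det(\alpha)\OO^2.
\]
The ideal $(\det\alpha)$ is a product of $O(1)$ prime ideals, each among the $O(\log N)$ prime factors of $D(v)$. So there are at most $P_1^{O(1)}$ possibilities for the lattice $\alpha\OO^2$. If $\alpha\OO^2=\alpha'\OO^2$, then $\alpha^{-1}\alpha'$ is an integral matrix of bounded size. Each lattice therefore comes from $O(1)$ elements $\alpha$, and the first bound follows.

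For the second bound fix $\alpha$. Each of the $O(1)$ prime ideals dividing $\det\alpha$ has norm between $U^c$ and $O(U^4)$. It therefore divides $D(u)$ for $O((Y/U)^4U^{-c})$ vectors with $|u|\ll Y/U$. Now sum over the $O(U^4)$ elements $\alpha$.
\end{proof}

\subsection{A bilinear estimate}
\begin{lemma}\label{bilinear}
Let $\chi:\OO^2\to[-1,1]$ be periodic modulo a positive integer $d\leq P_8$. Let $f_i:[N]\to[-1,1]$ for $i\in J$, and let $i_0\in J$. Then
\[
\sum_{v\in\V_\theta}\varpi(v)\chi(v)\prod_{i\in J}f_i(H_i(v))\ll N^2\big(U^{-c}+U^{O(1)}\|f_{i_0}\|^{1/2}\big).
\]
\end{lemma}

\begin{proof}
Write $v=\alpha\mu u_0$, where $\mu\in\mathcal T$ and $|\mu|\leq V$ for some $V\asymp Y/U$. By~\eqref{pencil} the sum equals
\[
\sum_{\alpha\in\mathcal A}\ \sum_{|\mu|\leq V}W(\alpha\mu)\prod_{i\in J}f_i\big(\psi_i(\alpha^*\alpha\,\mu^*\mu)\big),
\]
where $W(\zeta)=\chi(\zeta u_0)$ if $\zeta u_0\in\V_\theta$, and $W(\zeta)=0$ otherwise. The function $W$ on $\mathcal T$ is the product of the indicator function of a convex set and a function that is periodic modulo $q=M^2|m|d\leq P_8^2$.

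We first separate the variables in $W$. Partition $\mathcal A$ into $O(q^4U^{2/3})$ cells $\mathcal C$, each of diameter at most $U^{5/6}$ and contained in one residue class modulo $q$. If $\alpha$ and $\alpha_0$ lie in the same cell, then $W(\alpha\mu)=W(\alpha_0\mu)$ unless $\alpha_0\mu$ is within $O(YU^{-1/6})$ of the boundary of the convex set. This happens for $O(V^4U^{-1/6})$ values of $\mu$. Our sum is therefore
\begin{equation}\label{cells}
\ll N^2U^{-1/6}+\sum_{\mathcal C}\sum_{|\mu|\leq V}|G_{\mathcal C}(\mu^*\mu)|,
\qquad
G_{\mathcal C}(\nu):=\sum_{\alpha\in\mathcal C}\prod_{i\in J}f_i\big(\psi_i(\alpha^*\alpha\nu)\big).
\end{equation}

Next we make $\nu=\mu^*\mu$ a free variable. We claim that, after discarding $O(V^4U^{-1/100})$ values of $\mu$, the number $R(\nu)$ of remaining $\mu$ with $\mu^*\mu=\nu$ satisfies
\begin{equation}\label{mult}
\sum_\nu R(\nu)^2\ll V^4U^{1/20}.
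\end{equation}

Suppose that $\Delta\neq0$, and discard the $O(V^3)$ elements with $\det\mu=0$. The ring $\mathcal T$ is an order in a quartic \'etale algebra, in which $\mu$ has norm $n=\nu_1^2-\Delta\nu_2^2\neq0$. Counting ideals and units gives $R(\nu)\ll\tau(n)^3(\log N)^3$. Each non-zero $n=O(V^4)$ arises from $O(\tau(n)\log N)$ values of $\nu$. So~\eqref{mult} follows from the standard bounds for moments of $\tau$.

Suppose that $\Delta=0$. Discard $\mu=x+yT$ if $|x|\leq VU^{-1/100}$, or if $x$ is divisible by a rational integer exceeding $U^{1/100}$. The equation $\Nm x=\nu_1$ leaves $O(\tau(\nu_1)\log N)$ choices of $x$. For each of these the solutions $y$ of $\Tr(x\bar y)=\nu_2$ lie on a line and are spaced $\gg VU^{-1/50}$ apart. Thus $R(\nu)\ll U^{1/50}\tau(\nu_1)\log N$, and~\eqref{mult} follows again.

By the Cauchy--Schwarz inequality, the double sum in~\eqref{cells} is now
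\begin{equation}\label{CS}
\ll N^2U^{-1/100}+V^2U^{1/40}\sum_{\mathcal C}\Big(\sum_{|\nu|\ll V^2}G_{\mathcal C}(\nu)^2\Big)^{1/2},
\end{equation}
where $\nu$ runs over a box in $\Z+\Z T$. Expand the square as a sum over $\alpha,\alpha'\in\mathcal C$. The resulting linear forms in $\nu$ are $\psi_i(\alpha^*\alpha\nu)$ and $\psi_i(\alpha'^*\alpha'\nu)$, for $i\in J$. They are non-zero, and those attached to $\alpha$ are pairwise non-proportional.

Fix $\alpha$, and suppose that $\psi_i(\alpha'^*\alpha'\nu)$ is proportional to $\psi_{i_0}(\alpha^*\alpha\nu)$. The pairing attached to $\psi_i$ is non-degenerate, so $\alpha'^*\alpha'$ lies on a prescribed line through the origin in $E$. By~\eqref{mustar} this is a non-trivial quadratic equation for $\alpha'$, and it has $O(U^3)$ solutions. To all other pairs we apply Lemma~\ref{linear}, obtaining
\[
\sum_{|\nu|\ll V^2}G_{\mathcal C}(\nu)^2\ll\#\mathcal C\cdot U^3V^4+U^{O(1)}N^2\|f_{i_0}\|.
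\]
Finally $\sum_{\mathcal C}(\#\mathcal C)^{1/2}\ll(q^4U^{2/3}\cdot U^4)^{1/2}=q^2U^{7/3}$. The last term in~\eqref{CS} is therefore
\[
\ll N^2\big(q^2U^{1/40-1/6}+U^{O(1)}\|f_{i_0}\|^{1/2}\big),
\]
and the lemma follows because $q=U^{o(1)}$.
\end{proof}

\subsection{Conclusion}
We begin with the local densities. By~\eqref{local}, no prime in $S$ divides any $H_i(v)$ with $v\in\V_\theta$. For $p\notin S$ the polynomial
\[
H_i(z,\theta\xi)=A_i\Nm z+\Tr(B_i\bar\theta z\bar\xi)+C_im\Nm\xi
\]
in the four coordinates of $(z,\xi)$ is non-zero modulo $p$. For $i\in J$ this holds because $A_i$ is a unit at $p$. For $i\in I$ it holds because $B_i$ is a unit at $p$, the trace form is non-degenerate modulo $p$, and $p\nmid\theta$ as $m$ is square-free. So the local density of the condition $p\mid H_1\cdots H_k$ is at most $2k/p\leq1/2$. The sets that we sift consist of the points of a lattice coset of index $N^{o(1)}$ in a convex body containing a ball of radius $N^{1/2-o(1)}$. Lemma~\ref{sieve} therefore applies with $\epsilon=N^{-1/3}$ whenever $R^u=N^{o(1)}$.

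Let $\sigma(v)$ be $1$ if $\prod_{i\in I}H_i(v)$ has no prime factor below $P_6$, and $0$ otherwise. Lemma~\ref{sieve}, with $R=P_6$ and $u=(\log\log N)^2$, gives a function $\sigma'=\sum_{d\leq P_8}\chi_d$ with
\[
\E_{v\in\V_\theta}|\sigma(v)-\sigma'(v)|\ll P_2^{-1},
\]
where $\chi_d$ is bounded by $1$ and periodic modulo $d$. Since $|\sigma'|\leq P_8$ and $\#\V_\theta\geq N^2P_5^{-3}$, Lemma~\ref{weight} shows that $\E_{v\in\V_\theta}\varpi|\sigma-\sigma'|\ll P_2^{-1/2}$.

In the left side of~\eqref{model} below we first replace $\sigma$ by $\sigma'$. For each $d$ we then replace $\Lambda$ by $\Lambda_{P_{10}}$, one factor at a time. By Lemmas~\ref{bilinear} and~\ref{unif} this second step has total cost
\[
\ll P_1^kP_8P_5^3\big(P_9^{-c}+P_9^{O(1)}P_{10}^{-c}\big)\ll P_2^{-1}.
\]
Restoring $\sigma$, we obtain
\begin{equation}\label{model}
\E_{v\in\V_\theta}\,\varpi\sigma\prod_{i\in J}\Lambda(H_i)
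=\E_{v\in\V_\theta}\,\varpi\sigma\prod_{i\in J}\Lambda_{P_{10}}(H_i)+O(P_2^{-1/3}).
\end{equation}

To bound the right side from below, fix $\alpha\in\mathcal A$. As $n(\alpha)$ is coprime to $Mm$, the set $\V_\theta\cap\alpha\OO^2$ has $\asymp U^{-4}\#\V_\theta$ elements. We sift it by removing $v$ if $p\mid H_i(v)$ for some $i\in I$ and $p<P_6$, or for some $i\in J$ and $p<P_{10}$.

At primes $p\nmid n(\alpha)$ the local density is bounded as before. If $p\mid n(\alpha)$, then $p>P_6$ by Lemma~\ref{setA}(2), so only the indices $i\in J$ matter. Locally at $p$ our set is parametrised by $v=\alpha\mu u_0$, and $H_i(v)=\psi_i(\alpha^*\alpha\,\mu^*\mu)$. By Lemma~\ref{setA}(3) and the choice of $S$, the linear form $\nu\mapsto\psi_i(\alpha^*\alpha\nu)$ is non-zero modulo $p$. The two polynomials in~\eqref{mustar} are linearly independent modulo $p$. Hence $H_i(v)$ is a non-zero quadratic polynomial in $\mu$ modulo $p$, and the local density is again at most $2k/p$.

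By Lemma~\ref{sieve}, a proportion $\gg(\log P_{10})^{-O(1)}$ of the set survives. On summing over $\alpha$ we find that both averages in~\eqref{model} are $\gg P_1^{-2}$. By Lemma~\ref{weight} the contribution of $\varpi_2$ to the left side is $O(P_1^kP_5^3U^{-c})$, while $\varpi_1\leq P_1^{O(1)}$. Therefore
\[
\E_{v\in\V_\theta}\,\sigma\prod_{i\in J}\Lambda(H_i)\geq P_1^{-O(1)}.
\]
Since $\prod_{i\in I}\Lambda_{P_6}(H_i)\geq\sigma$, the proposition follows. \qed

\section{The proof of Theorem~\ref{main} and Corollary~\ref{sat}}

After permuting the variables, $Q$ has a non-trivial rational zero $\e$ with $e_2=e_3=0$. Let $\ell$ be the line $x_0=x_1=0$. Each coordinate plane contains $[\e]$ or $\ell$, and it meets $X$ in a smooth conic because the principal $3\times3$ minors are non-zero. In particular no coordinate plane is tangent to $X$ at $[\e]$, so there is a vector $\mathbf t$ with $\mathbf t\cdot\nabla Q(\e)=0$ and $t_0t_1t_2t_3\neq0$. For any positive integers $d_0,\ldots,d_3$ we can thus choose signs so that the forms $L_i=\pm x_i/d_i$ satisfy conditions (I) and (III) of Theorem~\ref{many}.

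When every $d_i$ is $1$, condition (II) is statement (b), so (b) implies (a). Conversely, (a) provides for each $p$ a zero in primes with no coordinate equal to $\pm p$, and this gives (b). Theorem~\ref{main} is proved.

For the corollary, choose for each prime $p$ a primitive zero $\x^{(p)}$ at which $x_0x_1x_2x_3$ has the same $p$-adic valuation as $d_Q$. Let $d_i$ be the positive integer whose $p$-adic valuation equals that of $x_i^{(p)}$ for every $p$. Then $d_0d_1d_2d_3=d_Q$ and (II) holds. Theorem~\ref{many} gives a dense set of zeros with $\Omega(x_0x_1x_2x_3)=4+\Omega(d_Q)$. Removing a common factor can only lower this number, and the upper bound follows.

For the lower bound, let $\x$ be a primitive zero with $\Omega(x_0x_1x_2x_3)\leq2+\Omega(d_Q)$. Then $x_0x_1x_2x_3/d_Q$ is an integer with at most two prime factors, so at least two coordinates of $\x$ divide $d_Q$. Their ratio takes finitely many values. All such points therefore lie on finitely many planes, and they are not Zariski dense in $X$. \qed

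\end{document}
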